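\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand\Cb{\mathbb C}
\newcommand\Cc{\mathcal C}
\newcommand\Dc{\mathcal D}
\newcommand\Wc{\mathcal W}
\newcommand\db{\bar\partial}
\newcommand\GL{\mathrm{GL}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tcl{\tau_{\mathrm{CGL}}}

\begin{document}
\noindent{\LARGE\textbf{Widom constants for jumps of finite energy}}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cafasso, Gavrylenko and Lisovyy attached a tau function to a Riemann-Hilbert problem with analytic, directly factorized jumps on finitely many disjoint smooth closed curves, and computed its logarithmic derivative. We replace these hypotheses by one conformally invariant condition, finiteness of the Dirichlet energy of the jumps. The curves may be non-rectifiable, may touch, and may be infinite in number. The jumps may be discontinuous and unbounded. The extended tau function depends only on the jumps, vanishes exactly when the dual problem or a direct problem is unsolvable, satisfies Widom's differentiation formula, and obeys a bound independent of the contour and of the rank. For positive scalar jumps on a packing of discs the energy condition is also necessary. We deduce the Szeg\H o-Widom theorem for all matrix symbols of finite energy, and show that the tau function is entire on the Bergman space of direct factors if and only if the curves are quasicircles.
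\end{abstract}

\section{Introduction}
A matrix Riemann-Hilbert problem (RHP) depending on parameters is typically solvable off a divisor, and a tau function is a distinguished function that vanishes there. An early example comes from the theory of Toeplitz matrices. Let $J$ be an $N\times N$ matrix function on the unit circle such that $J^{\pm1}$ belong to the Krein algebra $L^\infty\cap H^{1/2}$ and $\det J$ has index zero. Widom \cite{W2} proved that its block Toeplitz matrices $T_n[J]$ satisfy
\begin{equation}\label{SW}
\lim_{n\to\infty}\mathsf g[J]^{-n}\det T_n[J]=\operatorname{det}_{H_+}\left(\Pi_+J^{-1}\Pi_+J\right).
\end{equation}
Here $\mathsf g[J]$ is the geometric mean of $\det J$ and $\Pi_+$ is the projection on the Hardy space $H_+$. He had earlier expressed the logarithmic derivative of the limit through the two Wiener-Hopf factorizations of $J$ \cite{W1}.

Building on \cite{GL}, Cafasso, Gavrylenko and Lisovyy \cite{CGL} extended this constant to a finite union of disjoint smooth closed curves, called ovals. They assume that the jump on each oval $\Cc$ is analytic near $\Cc$ and has a \emph{direct} factorization $J_\Cc=\Psi_{\Cc,-}^{-1}\Psi_{\Cc,+}$, and construct a Fredholm determinant $\tcl[J]$ from the factors. Their main result \cite[Theorem 3.4]{CGL} states that if the factors, and a solution of the \emph{dual} RHP $J=\bar\Psi_+\bar\Psi_-^{-1}$ on the whole contour, depend smoothly on $t$, then
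\begin{equation}\label{CGLf}
\partial_t\ln\tcl[J]=\sum_\Cc\frac1{2\pi i}\oint_\Cc\Tr\left\{J_\Cc^{-1}\partial_tJ_\Cc\left[\partial_z\bar\Psi_-\,\bar\Psi_-^{-1}+\Psi_{\Cc,+}^{-1}\partial_z\Psi_{\Cc,+}\right]\right\}dz.
\end{equation}

Related determinants are now known on the torus \cite{DDG}, in higher genus \cite{BR}, for Painlev\'e II \cite{De} and for $q$-Painlev\'e VI \cite{DR}; see also \cite{Be}. These works use finitely many smooth curves. Multiplicative problems at the critical regularity $H^{1/2}$ have been studied for bounded symbols on the circle \cite{W2,BKS,BP}, and the additive problem on quasicircles \cite{SS}.

We show here that the theory needs no regularity, disjointness or finiteness of the ovals. Write the jump between adjacent faces $f,g$ of the contour as $G_f^{-1}G_g$, where the $G_f$ are matrix functions on the sphere. Our only analytic hypothesis is that this can be done with
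\[
\sum\nolimits_f\bigl\|dG_f\,G_f^{-1}\bigr\|_{L^2}^2<\infty .
\]
Cut the coefficients $A_f=\db G_f\,G_f^{-1}$ along the ovals and reassemble the pieces. This gives a coefficient $A$ that encodes the dual RHP and coefficients $A_\Cc$ that encode the direct ones. We put
\[
\tau[J]=\frac{\Dc(A)\prod_\Cc\Dc(A_\Cc)}{\prod_f\Dc(A_f)},
\]
where $\Dc(A)$ is a regularized determinant of $\db-A$. Our main result, Theorem~\ref{main}, says that this number depends only on the jumps, extends $\tcl$, and satisfies \eqref{CGLf} with the contour integrals written as area integrals. It also describes the zeros of $\tau$ and bounds $\ln|\tau|$ by the energy, with an absolute constant.

Several ingredients have a history. Determinants of Cauchy-Riemann operators go back to \cite{PW,Q}, and Palmer \cite{Pa} identified them with isomonodromic tau functions. Their regularization and the ``diamagnetic'' upper bound for them are familiar in gauge theory \cite{Se}. Bertola, Grava and Orsatti \cite{BGO} proved the variational formula \eqref{var} for Hilbert-Carleman determinants attached to smooth nilpotent coefficients on bounded domains. The space $\dot H^{1/2}$ was used for $\db$-equations with $L^2$ coefficients in \cite{NRT}; see also \cite{BBC,Sh}. For one oval our formula is a cross-ratio, and operator cross-ratios were related to tau functions in \cite{DGP}. The new steps are the theory of $\Dc$ for arbitrary matrix coefficients in $L^2$, and the proof that the above combination is an invariant of the jumps at this regularity.

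We work in genus zero only. For infinite systems of nested ovals we express the energy condition through the functions $G_f$, and do not give a criterion in terms of boundary values alone.

Section~\ref{secD} studies $\Dc$. Section~\ref{secG} contains the main theorem and a representation of $\tau[J]$ by a block integrable kernel. Section~\ref{secA} treats packings of discs, where the energy condition is shown to be sharp, then Toeplitz determinants, and finally quasicircles.

\section{Cauchy-Riemann determinant}\label{secD}
\subsection{Maps of finite energy}
We write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. The Hilbert-Schmidt norm of a matrix is $|\cdot|$, the norm of $L^2(\Cb)$ is $\|\cdot\|$, and $\chi_\Omega$ is the indicator of $\Omega$. Functions are integrated with respect to area. For a 1-form $\theta=B\,dz+A\,d\bar z$ put $\|\theta\|^2=\|A\|^2+\|B\|^2$; this norm is conformally invariant. The Sobolev spaces $W^{1,p}$ are taken on the round sphere, and identities between functions hold almost everywhere. Recall that Sobolev functions which agree on a measurable set have the same derivatives there.

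Let $\Wc$ consist of all $u\in W^{1,1}$ such that
\begin{equation}\label{defW}
|u|\le e^{\lambda},\qquad e^{-\lambda}du\in L^2\qquad\text{for some }0\le\lambda\in W^{1,2}.
\end{equation}
By Trudinger's inequality, $e^\lambda$ is bounded in every $L^q$, $q<\infty$, when $\lambda$ is bounded in $W^{1,2}$. Hence $\Wc$ is an algebra in which the Leibniz rule holds. It contains $W^{1,2}\cap L^\infty$ and is contained in $W^{1,p}$ for all $p<2$.

\begin{defin}
A map $\Phi\in\GL_N(\Wc)$ has finite energy if $d\Phi\,\Phi^{-1}\in L^2$.
\end{defin}

\begin{lemma}\label{compact}
Let $\Phi_n$ have finite energy and let $d\Phi_n\Phi_n^{-1}\to\theta$ in $L^2$. Then there is a map $\Phi$ of finite energy with $d\Phi\,\Phi^{-1}=\theta$. For suitable constant matrices $c_n$, along a subsequence, $(\Phi_nc_n)^{\pm1}\to\Phi^{\pm1}$ almost everywhere and weakly in every $W^{1,p}$, $1<p<2$.
\end{lemma}
\begin{proof}
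Put $\theta_n=d\Phi_n\Phi_n^{-1}$ and $\lambda(g)=\ln(|g|^2+|g^{-1}|^2)$. For every constant $c$ we have $|d\lambda(\Phi_nc)|\le2|\theta_n|$. The maps $\Phi_n^{\pm1}$ are absolutely continuous on almost every great circle. Integrating along these circles shows that the mean of $\lambda(\Phi_n(z)\Phi_n(w)^{-1})$ over pairs $(z,w)$ is at most $\ln2N+C\|\theta_n\|$. We can therefore choose $c_n=\Phi_n(w_n)^{-1}$ so that $\lambda(\Phi_nc_n)$ has bounded mean, and hence is bounded in $W^{1,2}$.

It follows that $(\Phi_nc_n)^{\pm1}$ are bounded in every $L^q$. Their differentials are $\theta_n\Phi_nc_n$ and $-(\Phi_nc_n)^{-1}\theta_n$, so they are bounded in $W^{1,p}$ for $p<2$. Rellich's theorem gives a subsequence that converges as stated, and strongly in every $L^q$. The limit satisfies $d\Phi=\theta\Phi$, and \eqref{defW} holds for $\Phi^{\pm1}$ with $\lambda=\lambda(\Phi)$.
\end{proof}

For a measurable set $\Omega$, consider the ideal
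\[
I_\Omega=\{u\in\Wc:\ \chi_\Omega u\in\Wc\}.
\]
It is the same for $\Omega$ and its complement. If $\Omega$ is bounded by a smooth curve, $I_\Omega$ consists of the functions with zero trace on that curve. The following form of Stokes' theorem holds for every $\Omega$.

\begin{lemma}\label{stokes}
Let $u_j,v_j\in\Wc$ be finitely many functions such that, for each $j$, one of $u_j,v_j$ lies in $I_\Omega$. If $\omega=\sum u_j\,dv_j\in L^2$ and $\sigma=\sum du_j\wedge dv_j\in L^1$, then $\int_\Omega\sigma=0$.
\end{lemma}
\begin{proof}
Choose one $\lambda$ in \eqref{defW} for all these functions. Let $\eta_R=\psi(\lambda/R)$, where $\psi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The functions $\eta_Ru_j$ and $\eta_{2R}v_j$ lie in $W^{1,2}$, and one of them stays in $W^{1,2}$ after multiplication by $\chi_\Omega$. The Jacobian of two $W^{1,2}$ functions has integral zero over the sphere. Therefore
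\[
\int_\Omega d(\eta_Ru_j)\wedge dv_j=\int_\Omega d(\eta_Ru_j)\wedge d(\eta_{2R}v_j)=0.
\]
Summing over $j$ gives $\int_\Omega\eta_R\sigma=-\int_\Omega d\eta_R\wedge\omega$. Let $R\to\infty$ and use $\|d\eta_R\|=O(1/R)$.
\end{proof}

\subsection{Variational formula}
Let $T=\db^{-1}$ be convolution with $1/(\pi z)$. The Beurling transform $S=\partial T$ is unitary on $L^2(\Cb)$ and has the symmetric kernel $-1/(\pi(z-w)^2)$. Put $X=\dot H^{1/2}(\Cb,\Cb^N)\subset L^4$. The operator $T$ maps $\dot H^{-1/2}\supset L^{4/3}$ boundedly to $X$.

We use Cwikel's estimate \cite{Cw}, \cite[Theorem 4.2]{Si} in the following case: for $V\in L^4(\mathbb R^2)$, the $n$-th singular value of $V(-\Delta)^{-1/4}$ is at most $C\|V\|_{L^4}n^{-1/4}$. So multiplication by $V$, as a map $X\to L^2$ or $L^2\to\dot H^{-1/2}$, belongs to the Schatten class $\mathfrak S_p$ for all $p>4$. Factoring a matrix function $A\in L^2(\Cb)$ into two $L^4$ functions, we see that the operator
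\[
K_A:X\to X,\qquad K_Au=T(Au),
\]
belongs to $\mathfrak S_p$ for all $p>2$, with norm at most $C_{p,N}\|A\|$.

\begin{defin}
For $A\in L^2(\Cb,\operatorname{Mat}_N)$ set
\[
\Dc(A)=\operatorname{det}_3(1-K_A)\,\exp\Bigl(-\frac1{2\pi}\int\Tr(A\cdot SA)\Bigr),\qquad
\operatorname{det}_3(1-K)=\det\bigl((1-K)e^{K+K^2/2}\bigr).
\]
\end{defin}
By the standard properties of $\det_3$ \cite[Chapter 9]{Si}, $\Dc$ is entire on $L^2$ and vanishes exactly when $1-K_A$ has a kernel. It is multiplicative under direct sums, and
\begin{equation}\label{quad}
\Dc(A)=1+O(\|A\|^2)\quad\text{on bounded sets.}
\end{equation}

\begin{theo}\label{thD}
The equation $\db\Phi=A\Phi$ has a solution $\Phi\in\GL_N(\Wc)$ if and only if $\Dc(A)\ne0$. The solution is unique up to a constant right factor and has finite energy. The function $B=\partial\Phi\,\Phi^{-1}\in L^2$ depends continuously on $A$, and
\begin{equation}\label{var}
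\delta\ln\Dc(A)=-\frac1\pi\int\Tr(B\,\delta A)\qquad\text{for all }\delta A\in L^2.
\end{equation}
\end{theo}
\begin{proof}
\emph{Step 1.} Suppose that $\Phi$ exists. For any other solution $\Phi'$, the matrix $\Phi^{-1}\Phi'$ is holomorphic on the sphere, hence constant. We claim that if $\varphi\in L^{4/3}$ has compact support and $u\in X$, then
\begin{equation}\label{green}
(1-K_A)u=T\varphi\quad\Longrightarrow\quad u=\Phi\,T(\Phi^{-1}\varphi).
\end{equation}
Indeed $u\in L^4$, $du\in L^{4/3}$ and $\db u=Au+\varphi$. By the Leibniz rule and Weyl's lemma, $\Phi^{-1}u-T(\Phi^{-1}\varphi)$ is entire. The second term tends to zero at infinity. Since $\Phi^{-1}$ is in $L^8$ on the sphere, H\"older's inequality shows that the mean of $|\Phi^{-1}u|$ over $|z|<R$ is $O(R^{-1/2}R^{1/4})$. So the entire function vanishes, which proves \eqref{green}. Taking $\varphi=0$ gives $\Dc(A)\neq0$.

\emph{Step 2.} Let $A\in C_c^\infty(\Cb)$ and $\Dc(A)\ne0$. Then
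\begin{equation}\label{smoothsol}
\Phi=1+(1-K_A)^{-1}\alpha,\qquad\alpha=T(A),
\end{equation}
solves $\db\Phi=A\Phi$. It is smooth on the sphere, $\Phi(\infty)=1$, and $\det\Phi=e^{\Tr\alpha}\neq0$.

For $\delta A\in C_c^\infty(\Cb)$, the variation of $\ln\det_3(1-K_A)$ is $-\Tr_X(\mathcal R\,\delta A)$, where
\[
\mathcal R=K_A^2(1-K_A)^{-1}T=\bigl((1-K_A)^{-1}-1-K_A\bigr)T.
\]
By \eqref{green} and a partial fraction decomposition, $\mathcal R$ has the kernel
\[
\mathcal R(z,w)=\frac{\Phi(z)\Phi(w)^{-1}-1-\alpha(z)+\alpha(w)}{\pi(z-w)}.
\]
The terms linear in $\bar z-\bar w$ cancel in the numerator. The kernel is therefore continuous, with $\mathcal R(z,z)=(B-SA)/\pi$.

The operator $\mathcal R\,\delta A:L^2\to X$ is of trace class, as it has two factors in $\mathfrak S_{5/2}$ and one in $\mathfrak S_5$. Let $\eta\in C_c^\infty$ equal $1$ on the support of $\delta A$. By cyclicity, $\Tr_X(\mathcal R\,\delta A)=\Tr_{L^2}(\eta\mathcal R\,\delta A)$. The last operator is of trace class and has a continuous kernel of compact support, so its trace is $\frac1\pi\int\Tr((B-SA)\delta A)$. Adding the variation of the exponential factor gives \eqref{var}. By continuity this holds for all $\delta A\in L^2$.

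\emph{Step 3.} Let $A\in L^2$ and $\Dc(A)\ne0$, and approximate $A$ by $A_n\in C_c^\infty$. By Step 2, $-B_n/\pi$ is the gradient of $\ln\Dc$ at $A_n$. This gradient is a continuous $L^2$-valued function on $\{\Dc\ne0\}$, so $B_n$ converges in $L^2$. Lemma~\ref{compact} now provides a solution of finite energy for which $-B/\pi$ is the gradient at $A$.
\end{proof}

For $N=1$ the solution is $e^\ell$, where $\ell\in W^{1,2}$, $\db\ell=A$ and $\partial\ell=SA$. Thus
\begin{equation}\label{abel}
\Dc(A)=\exp\Bigl(-\frac1{2\pi}\int A\cdot SA\Bigr)\qquad(N=1).
\end{equation}
By uniqueness, the determinant of any map of finite energy has a logarithm in $W^{1,2}$.

\subsection{Energy bound}
\begin{lemma}\label{bound}
Put $F(A)=\ln|\Dc(A)|-\frac1{2\pi}\|A\|^2$. If $\Dc(A)\neq0$, then
\[
-\frac1{2\pi}\|A+B^*\|^2\le F(A)\le0 .
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\Phi$ is smooth on the sphere. Consider a variation $\delta\Phi=Y\Phi$ with $Y$ smooth and anti-Hermitian, so that $\delta A=\db Y+[Y,A]$. Use \eqref{var}, integrate by parts, and apply the identity $\db B=\partial A+[A,B]$. This gives
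\[
\delta F=-\frac1\pi\operatorname{Re}\int\Tr\bigl(\delta A\,(B+A^*)\bigr)
=\frac1\pi\operatorname{Re}\int\Tr\Bigl(Y\bigl(\partial A+(\partial A)^*-[A,A^*]\bigr)\Bigr)=0,
\]
because the matrix multiplying $Y$ is Hermitian. Every smooth map $k$ from the sphere to $\mathrm U(N)$ is homotopic to $1$. Hence $F$ is invariant under $\Phi\mapsto k\Phi$. So is $\|A+B^*\|$, since $A+B^*$ is conjugated by $k$.

By the Gram-Schmidt process we may now assume that $\Phi=e^u+n$, with $u$ real diagonal and $n$ strictly upper triangular. Along the path $e^{tu}+tn$ only the diagonals contribute to \eqref{var}, and we obtain $\ln\Dc(A)=-\frac1{2\pi}\|\db u\|^2$. Let $A^\circ,B^\circ$ be the strictly triangular parts of $A,B$. Then
\[
-2\pi F=2\|\db u\|^2+\|A^\circ\|^2,\qquad \|A+B^*\|^2=4\|\db u\|^2+\|A^\circ\|^2+\|B^\circ\|^2.\qedhere
\]
\end{proof}

\section{General contour}\label{secG}
\subsection{Notations and setting of the RHP}
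The faces of a finite system of ovals are the vertices of a tree whose edges are the ovals. We retain only this structure.

\begin{defin}
A contour is a finite or countable tree, with vertex set $\mathsf F$ and edge set $\mathsf C$, together with a splitting of the sphere into two measurable sets $\Omega_{f,\Cc}$ and $\Omega_{g,\Cc}$ for each edge $\Cc=\{f,g\}$. For each vertex $f$, the sets $\Omega_{f,\Cc}$ with $\Cc\ni f$ are required to be pairwise disjoint.
\end{defin}

We call $\Omega_{f,\Cc}$ the side of $\Cc$ \emph{hidden} from $f$. The complement of all the sides hidden from $f$ is the \emph{face}, also denoted by $f$; it may be empty. By induction along paths, $\Omega_{f,\Cc}$ contains every face that $\Cc$ separates from $f$ in the tree. Thus the faces are disjoint. For a finite tree they cover the sphere. Color the vertices alternately by $\pm$. If $\Cc$ joins $f_+$ and $f_-$, put $\varphi_\pm(\Cc)=\Omega_{f_\mp,\Cc}$.

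There are two basic examples. The first is any family of disjoint Jordan curves in which any two are separated by only finitely many others; the points of each curve are assigned to one of its sides. The second is any countable family of disjoint measurable sets, viewed as the leaves of a star. It includes packings of discs and the faces of a planar graph.

For $u,v\in\Wc$ we say that $u=v$ \emph{on} $\Cc$ if $u-v\in I_{\varphi_+(\Cc)}$.

\begin{lemma}\label{glue}
On a finite contour, let $u_f\in\Wc$ satisfy $u_f=u_g$ on each edge $\{f,g\}$. Then $u=\sum\chi_fu_f$ belongs to $\Wc$, and $u=u_f$ on every edge $\Cc\ni f$.
\end{lemma}
\begin{proof}
Root the tree at $f$. Then $u-u_f$ is the sum of the terms $\chi_{\Omega_{g,\Cc'}}(u_h-u_g)$ over the edges $\Cc'=\{g,h\}$, where $g$ is the parent. Each term lies in $\Wc$ and vanishes on one of the two sides of $\Cc$.
\end{proof}

A \emph{jump} $J$ assigns to each edge an invertible matrix $J_\Cc$ over $\Wc/I_{\varphi_+(\Cc)}$. It has \emph{finite energy} if there are $G_f\in\GL_N(\Wc)$ with
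\[
J_\Cc=G_{f_+}^{-1}G_{f_-}\ \text{ on each }\Cc,\qquad\sum\nolimits_f\|dG_f\,G_f^{-1}\|^2<\infty.
\]
We call $(G_f)$ a \emph{presentation} of $J$ and write $dG_f\,G_f^{-1}=B_f\,dz+A_f\,d\bar z$. On a finite contour it is enough that each $J_\Cc$ extend to an invertible matrix over $W^{1,2}\cap L^\infty$. One then sets $G=1$ at a root and multiplies the extensions, or their inverses, along paths.

\medskip\noindent\textit{Riemann-Hilbert problems}. We seek matrices in $\GL_N(\Wc)$ such that
\begin{align*}
\text{direct RHP on }\Cc:&\quad J_\Cc=\Psi_{\Cc,-}^{-1}\Psi_{\Cc,+}\ \text{ on }\Cc,&&\db\Psi_{\Cc,\pm}=0\ \text{ in }\varphi_\pm(\Cc);\\
\text{dual RHP}:&\quad J_\Cc=\bar\Psi_{f_+}\bar\Psi_{f_-}^{-1}\ \text{ on each }\Cc,&&\db\bar\Psi_f=0\ \text{ in }f.
\end{align*}
Put $\Phi=G_f\bar\Psi_f$ in $f$, and $\Phi_\Cc=G_{f_\mp}\Psi_{\Cc,\pm}^{-1}$ in $\varphi_\pm(\Cc)$. By Lemma~\ref{glue}, the direct problems, and the dual problem on a finite contour, are equivalent to the equations $\db\Phi_\Cc=A_\Cc\Phi_\Cc$ and $\db\Phi=A\Phi$ in $\GL_N(\Wc)$, where
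\begin{equation}\label{cut}
A=\sum\nolimits_f\chi_fA_f,\qquad A_\Cc=\chi_{\varphi_-(\Cc)}A_{f_+}+\chi_{\varphi_+(\Cc)}A_{f_-}.
\end{equation}
On an infinite contour one must also prescribe the behavior where the ovals accumulate. We do so by requiring that $\bar\Psi_f=G_f^{-1}\Phi$ for one solution $\Phi\in\GL_N(\Wc)$ of $\db\Phi=A\Phi$.

Each piece of each $A_f$ occurs exactly once in \eqref{cut}, so
\begin{equation}\label{isom}
\|A\|^2+\sum\nolimits_\Cc\|A_\Cc\|^2=\sum\nolimits_f\|A_f\|^2 .
\end{equation}

\begin{defin}
The tau function of a jump of finite energy is
\begin{equation}\label{deftau}
\tau[J]=\frac{\Dc(A)\prod_{\Cc\in\mathsf C}\Dc(A_\Cc)}{\prod_{f\in\mathsf F}\Dc(A_f)}.
\end{equation}
\end{defin}
The products converge absolutely by \eqref{quad} and \eqref{isom}. The denominator is nonzero by Theorem~\ref{thD}.

By \emph{classical data} we mean those of \cite{CGL}: finitely many disjoint smooth ovals in $\Cb$, and factors $\Psi_{\Cc,\pm}$ that are holomorphic and invertible near the closure of $\varphi_\pm(\Cc)$. Let $H_{\Cc,\pm}\subset L^2(\Cc,\Cb^N)$ consist of the functions that continue to $\varphi_\pm(\Cc)$ and vanish at $\infty$ if it lies there. Let $\Pi_{\Cc\leftarrow\Cc',\pm}$ be the projection on $H_{\Cc',\pm}$ followed by continuation to $\Cc$. Then $\tcl=\det(1+L)$ on $\bigoplus_\Cc L^2(\Cc,\Cb^N)$. The nonzero blocks of $L$ are
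\[
\Psi_{\Cc,\pm}\Pi_{\Cc\leftarrow\Cc',\mp}\Psi_{\Cc',\pm}^{-1}-\delta_{\Cc,\Cc'}\Pi_{\Cc\leftarrow\Cc,\mp}:\ H_{\Cc',\mp}\to H_{\Cc,\pm},
\]
where $\Cc$ and $\Cc'$ bound a common face of color $\mp$.

\subsection{Differentiation formula}
\begin{theo}\label{main}
Let $J$ be a jump of finite energy on an arbitrary contour.
\begin{enumerate}
\item[(i)] $\tau[J]$ does not depend on the presentation. It is the limit of the tau functions of any increasing sequence of finite subtrees that exhausts the contour.
\item[(ii)] $\tau[J]\ne0$ if and only if the dual RHP and all the direct RHPs are solvable.
\item[(iii)] Let the presentation depend on $t$, with each $G_f$ differentiable in $W^{1,3/2}$ and $(A_f)$ differentiable in $\ell^2(L^2)$. Put $\xi_f=G_f^{-1}\partial_tG_f$. Wherever $\tau[J]\neq0$,
\begin{equation}\label{diff}
\partial_t\ln\tau[J]=-\frac1\pi\sum_f\int_f\Tr\bigl(\db\xi_f\,\partial\bar\Psi_f\,\bar\Psi_f^{-1}\bigr)
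+\frac1\pi\sum_{\Cc,\pm}\int_{\varphi_\pm(\Cc)}\Tr\bigl(\db\xi_{f_\mp}\Psi_{\Cc,\pm}^{-1}\partial\Psi_{\Cc,\pm}\bigr),
\end{equation}
and the sums and integrals converge absolutely.
\item[(iv)] Classical data have finite energy. For them $\tau[J]=\tcl[J]$, and \eqref{diff} becomes \eqref{CGLf}.
\item[(v)] $\ln|\tau[J]|\le\frac1{2\pi}\sum_f\|A_f+B_f^*\|^2$. In particular, $|\tau[J]|\le1$ if the $G_f$ are unitary.
\end{enumerate}
\end{theo}

\begin{proof}
Part (ii) follows from Theorem~\ref{thD}. If $\tau\neq0$, then \eqref{isom} gives $\ln|\tau|=F(A)+\sum F(A_\Cc)-\sum F(A_f)$, so (v) follows from Lemma~\ref{bound}.

\medskip\emph{Proof of (iii).} By \eqref{quad} and \eqref{isom}, the partial products in \eqref{deftau} are entire functions of $(A_f)\in\ell^2(L^2)$, uniformly bounded on balls. We may therefore differentiate term by term. Put $B=\partial\Phi\,\Phi^{-1}$ and $B_\Cc=\partial\Phi_\Cc\Phi_\Cc^{-1}$. Formula \eqref{var} gives
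\[
\partial_t\ln\tau=-\frac1\pi\sum_f\int_f\Tr\bigl(\partial_tA_f\,(B-B_f)\bigr)-\frac1\pi\sum_{\Cc,\pm}\int_{\varphi_\pm(\Cc)}\Tr\bigl(\partial_tA_{f_\mp}(B_\Cc-B_{f_\mp})\bigr).
\]
The gradient of $\ln\Dc$ is holomorphic and vanishes at $0$, so $\sum\|B_\Cc\|^2<\infty$. Absolute convergence follows from the Cauchy-Schwarz inequality. To obtain \eqref{diff}, substitute
\[
\partial_tA_f=G_f\,\db\xi_f\,G_f^{-1},\qquad B-B_f=G_f\,\partial\bar\Psi_f\bar\Psi_f^{-1}G_f^{-1},\qquad B_\Cc-B_{f_\mp}=-G_{f_\mp}\Psi_{\Cc,\pm}^{-1}\partial\Psi_{\Cc,\pm}G_{f_\mp}^{-1}.
\]

\emph{Proof of (i).} A finite subtree $\mathsf T$ is a contour with the same $A_f$ and $A_\Cc$, and with larger faces. Its dual coefficient $A^{\mathsf T}$ satisfies
\[
\|A^{\mathsf T}-A\|\le\Bigl(\sum\nolimits_{\Cc\notin\mathsf T}\|A_\Cc\|^2\Bigr)^{1/2}+\Bigl(\sum\nolimits_{f\notin\mathsf T}\|A_f\|^2\Bigr)^{1/2}.
\]
This proves the statement about limits. It remains to prove invariance for a tree with $n<\infty$ vertices. We deform the problem in rank $nN$ by rotations, as in Whitehead's lemma.

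Root the tree at $o$, and let $\mathbf A=\bigoplus A_f$ act on $\Cb^{\mathsf F}\otimes\Cb^N$. For an edge $\Cc=\{f,g\}$ with parent $f$, put $x_\Cc=(e_{fg}-e_{gf})\otimes1$. Given parameters $s=(s_\Cc)$, define
\[
R_o=1,\qquad R_g=R_f\,e^{s_\Cc x_\Cc},\qquad\mathbf A(s)=\sum\nolimits_h\chi_hR_h\mathbf AR_h^{-1},\qquad Z(s)=\Dc(\mathbf A(s))/\Dc(\mathbf A).
\]
The function $Z$ is entire and $Z(0)=1$.

When all $s_\Cc=\pi/2$, each $R_h$ is a signed permutation. Label every edge by its child vertex. By induction on the distance from $o$ to $h$, conjugation by $R_h$ moves the block $A_h$ to position $o$. It moves each other block $A_k$ to the label of the edge that leads from $k$ towards $h$. Comparing with \eqref{cut}, we get $\mathbf A(s)=A\oplus\bigoplus_\Cc A_\Cc$. Thus $Z=\tau$ at this point.

Now fix an edge $\Cc=\{f,g\}$ with parent $f$, and put $\Omega=\Omega_{f,\Cc}$ and $Y=R_fx_\Cc R_f^{-1}$. Then $\partial_{s_\Cc}\mathbf A(s)=\chi_\Omega[Y,\mathbf A(s)]$. For small $s$, let $U$ solve $\db U=\mathbf A(s)U$, and put $\theta=dU\,U^{-1}$. Formula \eqref{var} reads
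\begin{equation}\label{dZ}
\partial_{s_\Cc}\ln Z=-\frac1{2\pi i}\int_\Omega\Tr(Y\theta\wedge\theta).
\end{equation}

Let $(G_f')$ be a second presentation, and mark the objects built from it by a prime. Put $M_h=G_h'G_h^{-1}$ and $M=\bigoplus M_h$. Since the jumps agree, $M_h=M_k$ on every edge $\{h,k\}$. Hence $R_hMR_h^{-1}=R_kMR_k^{-1}$ on that edge. By Lemma~\ref{glue}, $\mathbf M=\sum\chi_hR_hMR_h^{-1}$ belongs to $\GL_{nN}(\Wc)$. It satisfies $\db\mathbf M=\mathbf A'(s)\mathbf M-\mathbf M\mathbf A(s)$ in every face. We may therefore take $U'=\mathbf MU$, and $\theta'\in L^2$ by Theorem~\ref{thD}.

Let $\tilde M$ be $M$ with the block $M_g$ replaced by $M_f$, and put $\mathbf N=R_f\tilde MR_f^{-1}$. By Lemma~\ref{glue}, $\mathbf N=\mathbf M$ on $\Cc$. Both $\mathbf N$ and $\nu=\mathbf N^{-1}d\mathbf N$ commute with $Y$, and $\Tr(Y\nu)=0$. For $U''=\mathbf NU$ we have $\theta''=dU''U''^{-1}=\mathbf N(\nu+\theta)\mathbf N^{-1}$. It follows that, pointwise,
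\[
\Tr(Y\theta'')=\Tr(Y\theta),\qquad\Tr(Y\theta''\wedge\theta'')=\Tr(Y\theta\wedge\theta).
\]
Since $U'=U''$ and $U'^{-1}=U''^{-1}$ on $\Cc$, Lemma~\ref{stokes} applies to
\[
\omega=\Tr\Bigl(Y\bigl[d(U'-U'')\,U'^{-1}+dU''\,(U'^{-1}-U''^{-1})\bigr]\Bigr)=\Tr\bigl(Y(\theta'-\theta)\bigr)\in L^2,
\]
for which $\sigma=\Tr\bigl(Y(\theta'\wedge\theta'-\theta\wedge\theta)\bigr)\in L^1$. So \eqref{dZ} is the same for both presentations. Hence $Z=Z'$ near $0$, and therefore everywhere.

\medskip\emph{Proof of (iv).} The sides hidden from a face $f$ of color $\pm$ are Jordan domains with disjoint closures. Set $G_f=\Psi_{\Cc,\mp}$ near the closure of each of them. These maps are null-homotopic, so $G_f$ extends smoothly and invertibly to the sphere, with $G_f=1$ outside small neighborhoods of the hidden sides. This is a presentation in which $A_f\in C_c^\infty(\Cb)$ is supported in the interior of $f$.

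For a smooth family of such presentations, apply Stokes' theorem to \eqref{diff}. The oval $\Cc$ contributes $\frac1{2\pi i}\oint_\Cc\Tr(\xi_{f_-}Q_--\xi_{f_+}Q_+)\,dz$, where
\[
Q_\mp=\partial\bar\Psi_{f_\mp}\bar\Psi_{f_\mp}^{-1}+\Psi_{\Cc,\pm}^{-1}\partial\Psi_{\Cc,\pm}.
\]
Differentiating $\Psi_{\Cc,+}\bar\Psi_{f_-}=\Psi_{\Cc,-}\bar\Psi_{f_+}$ along $\Cc$ gives $Q_+=J_\Cc Q_-J_\Cc^{-1}$. Also $J_\Cc^{-1}\partial_tJ_\Cc=\xi_{f_-}-J_\Cc^{-1}\xi_{f_+}J_\Cc$. We thus obtain the right side of \eqref{CGLf}.

To compare the functions themselves, replace $A_f$ by $tA_f$ and define $G_f(t)$ by \eqref{smoothsol}. This gives classical data depending holomorphically on $t\in\Cb$, outside the discrete zero set of $\prod\Dc(tA_f)$. At $t=1$ we recover the $G_f$ up to constant right factors, which affect neither $\tau$ nor $L$. At $t=0$ we have $\tau=1$. We also have $\tcl=1$ there: each block of $L$ passes from a side to a strictly smaller one, so $L$ is nilpotent. For small $t$ the dual RHP is solved by \eqref{smoothsol}, and the two logarithmic derivatives agree by \eqref{CGLf}. Analytic continuation gives $\tau=\tcl$ at $t=1$.
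\end{proof}

\subsection{Integrable kernel}
Suppose that the jumps are given in direct factorized form, that is, $A_f=0$ outside $f$. Then all $A_\Cc$ vanish. Under a mild condition, $\tau[J]$ is again the determinant of one block integrable kernel built from the factors. Put $v=|A|^{1/2}$ and $w=A/v$, with $w=0$ where $A=0$. Define
\[
\mathcal L(z,z')=-v(z)\frac{G_f(z)G_f(z')^{-1}}{\pi(z-z')}w(z')\qquad\text{for }z\in f,\ z'\notin f,
\]
and $\mathcal L=0$ elsewhere. A closed set $\Gamma\subset\Cb$ is \emph{porous} if, for some $c>0$, every disc of radius $r$ contains a disc of radius $cr$ that misses $\Gamma$. Finite unions of quasicircles and smooth arcs are porous \cite{V}.

\begin{prop}
Suppose that $|A(z)||A(z')||z-z'|^{-2}$ is integrable over pairs of points in different faces. Then $\mathcal L$ is Hilbert-Schmidt and $\tau[J]=\det_2(1+\mathcal L)$. The hypothesis holds whenever there is a porous set $\Gamma$ such that each component of $\Cb\setminus\Gamma$ lies in one face.
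\end{prop}
\begin{proof}
The operator $K=vTw$ on $L^2$ has the same nonzero eigenvalues as $K_A$, with multiplicity. Write $K=K_d+K_o$ with $K_d=\sum\chi_fK\chi_f$. By hypothesis $K_o$ is Hilbert-Schmidt. Its kernel gives $\pi\Tr K_o^2=\int\Tr(A\cdot SA)-\sum\int\Tr(A_f\cdot SA_f)$. Therefore $\tau[J]=P(1)$, where
\[
P(s)=\frac{\det_3(1-K_d-sK_o)}{\det_3(1-K_d)}\,e^{-\frac12s^2\Tr K_o^2}.
\]
By \eqref{green}, $\mathcal L=-(1-K_d)^{-1}K_o$. The logarithmic derivatives of $P(s)$ and $\det_2(1+s\mathcal L)$ differ by the trace of $K_d^2(1-K_d)^{-1}K_o$. This is zero, because the diagonal blocks of that operator vanish. Both functions equal $1$ at $s=0$, so they coincide.

Now let $d(z)=\operatorname{dist}(z,\Gamma)$. Repeated subdivision of squares shows that, for some $\gamma>0$, the set $\{d<\varepsilon r\}$ occupies area at most $C\varepsilon^{2\gamma}r^2$ in any disc of radius $r$. So the integral of $d^{-\gamma}$ over such a disc is at most $Cr^{2-\gamma}$. Summing over dyadic annuli gives
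\[
\int_{|z'-z|\ge d(z)}d(z')^{-\gamma}|z-z'|^{-2}\le C\,d(z)^{-\gamma}.
\]
Points in different faces satisfy $|z-z'|\ge d(z)$. Schur's test therefore bounds the double integral by $C\|A\|^2$.
\end{proof}

\section{Applications}\label{secA}
\subsection{Packings of discs}
Let $\Delta_1,\Delta_2,\ldots$ be disjoint open discs, for instance those of an Apollonian packing. Let $J_j$ be a matrix function on $\partial\Delta_j$ with Fourier coefficients $\hat J_j(k)$, and suppose that
\[
|J_j-1|\le\tfrac12,\qquad\sum\nolimits_{j,k}|k|\,|\hat J_j(k)|^2<\infty .
\]
Then Theorem~\ref{main} applies. Indeed, take $G=1$ for the central vertex of the star, colored $+$. For the $j$-th leaf, take the harmonic extension of $J_j$ to both sides of the circle.

The next statement shows that neither the half derivative nor the square summability can be weakened.

\begin{cor}
Let $N=1$ and $J_j=e^{u_j}$ with $u_j$ real. If $E=\sum_j\sum_{k>0}k|\hat u_j(k)|^2$ is finite, then $J$ has finite energy and
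\[
\tfrac12E\le\ln|\tau[J]|\le\tfrac32E .
\]
Consequently, for arbitrary real $u_j\in L^2$, the tau functions obtained by keeping finitely many discs and finitely many Fourier modes are bounded if and only if $E<\infty$.
\end{cor}
\begin{proof}
Let $E_j$ be the $j$-th term of $E$, and let $U_j$ be the harmonic extension of $u_j$ to both sides. Take $G_j=e^{U_j}$, so that $A_j=\db U_j$. The integral of $|A_j|^2$ over either side is $\pi E_j$, and \eqref{abel} gives $\Dc(A_j)=e^{-E_j}$.

The coefficient $A_{\Cc_j}$ is the restriction of $A_j$ to the exterior of $\Delta_j$. It equals $\db\ell$, where $\ell$ is the antiholomorphic part of $U_j$ in the exterior, continued inside by reflection. Thus $SA_{\Cc_j}=\partial\ell$ vanishes in the exterior, and $\Dc(A_{\Cc_j})=1$. Finally $\|A\|^2=\pi E$, so $\bigl|\ln|\Dc(A)|\bigr|\le E/2$.
\end{proof}

\subsection{One-circle case}
Let $J=G_+^{-1}G_-$ on the unit circle $\Cc$, with $G_\pm$ of finite energy. The trace map $W^{1,3/2}\to L^2(\Cc)$ is compact. Hence $J\in L^1(\Cc)$. Moreover $\ln\det J\in H^{1/2}$, by the observation after \eqref{abel}.

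\begin{theo}\label{toep}
For every such symbol, $\lim_{n\to\infty}\mathsf g[J]^{-n}\det T_n[J]=\tau[J]$.
\end{theo}
\begin{proof}
The quantity $\tau_n[J]=\mathsf g[J]^{-n}\det T_n[J]$ is unchanged by constant right factors in $G_\pm$. It is therefore a function of $(A_+,A_-)$ on the open set $\mathcal U=\{\Dc\ne0\}^2$. It is continuous, by Theorem~\ref{thD}, Lemma~\ref{compact} and the compactness of the trace.

Let $\mathcal U_0\subset\mathcal U$ be the dense subset where $A_\pm\in C_c^\infty(\Cb\setminus\Cc)$. There $J$ is analytic near $\Cc$. For analytic symbols, $\tau[J]$ is the right side of \eqref{SW}. If a direct factorization exists, this follows from Theorem~\ref{main}(i),(iv) and \cite[Lemma 2.2]{CGL}; otherwise both numbers vanish. Thus $\tau_n\to\tau$ on $\mathcal U_0$.

Next we bound $\tau_n$ on $\mathcal U_0$. Put $w_-=G_-^*G_-$ and $w_+=(G_+^*G_+)^{-1}$. The Cauchy-Schwarz inequality for Gram determinants gives
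\[
|\tau_n[J]|^2\le\tau_n[w_+]\,\tau_n[w_-].
\]
The symbols $w_\pm$ are positive and real-analytic, so $\tau_n[w_\pm]$ tends to $\tau[w_\pm]>0$. The ratios $\tau_{n+1}[w_\pm]/\tau_n[w_\pm]$ are non-increasing, by monotonicity of Schur complements, and tend to $1$. Hence $\tau_n[w_\pm]\le\tau[w_\pm]$. The symbol $w_\pm$ is presented by the maps $G_\pm$ and $(G_\pm^*)^{-1}$, which have the same $\|A+B^*\|$. Theorem~\ref{main}(v) now yields
\[
\ln|\tau_n[J]|\le\frac1{2\pi}\sum\nolimits_\pm\|A_\pm+B_\pm^*\|^2 .
\]
The right side is locally bounded on $\mathcal U$.

By \eqref{smoothsol}, $\tau_n$ is holomorphic along complex lines in $\mathcal U_0$. Cauchy's estimate makes the $\tau_n$ locally Lipschitz, uniformly in $n$, first on $\mathcal U_0$ and then by continuity on $\mathcal U$. Since $\tau$ is continuous, the convergence extends to all of $\mathcal U$.
\end{proof}

\begin{rmk}
Every symbol in Widom's theorem has finite energy. Indeed $H^{1/2}\subset\mathrm{VMO}$, so its harmonic extension is uniformly invertible near the circle \cite{BN}. As the index is zero, the extension can be made invertible by changing it in a smaller disc, and can then be reflected. Theorem~\ref{toep} therefore extends \eqref{SW} to symbols that need be neither bounded nor Hermitian. For $N=1$ it is Johansson's theorem \cite{Jo}. The bounded symbols with asymmetric smoothness treated in \cite{BKS} extend \eqref{SW} in another direction.
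\end{rmk}

\subsection{Quasicircles}
In \cite{CGL} the data are the holomorphic factors. We now determine when it suffices to measure their energy on the sides where they are given.

Fix finitely many disjoint Jordan curves in $\Cb$ and a base point in each open side. Let $\mathcal B$ be the Hilbert space of collections $a=(a_{\Cc,\pm})$ of square integrable holomorphic matrix 1-forms on these sides. Define $\Psi_{\Cc,\pm}$ by $d\Psi_{\Cc,\pm}=a_{\Cc,\pm}\Psi_{\Cc,\pm}$, with value $1$ at the base point. Let $\mathcal B_0$ consist of the collections that continue analytically across the curves. It is dense in $\mathcal B$, since polynomials are dense in the Bergman space of a bounded Jordan domain. On $\mathcal B_0$ we define $\tcl$ by replacing the curves with nearby smooth ones. By Theorem~\ref{main}(iv), their choice does not matter.

\begin{theo}
For every $N$ the following are equivalent:
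\begin{enumerate}
\item[(a)] all the curves are quasicircles;
\item[(b)] $\tcl$ extends to an entire function on $\mathcal B$;
\item[(c)] $\tcl$ is bounded on some ball of $\mathcal B_0$ centered at $0$.
\end{enumerate}
In that case every $a\in\mathcal B$ defines a jump of finite energy, and the extension is $\tau[J]$.
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). For each side, take a Riemann map $h$ from the unit disc that sends $0$ to the base point. Extend it to a quasiconformal homeomorphism of the sphere. Choose $R>1$ so that the collars $h(1\le|z|\le R)$ of different curves are disjoint. Put $\rho=h\circ r\circ h^{-1}$, where
\[
r(z)=z\quad(|z|\le1),\qquad r(z)=\frac{R-|z|}{R-1}\,\frac z{|z|}\quad(1\le|z|\le R),\qquad r(z)=0\quad(|z|\ge R).
\]
Then $\|\rho^*a_{\Cc,\pm}\|\le C\|a_{\Cc,\pm}\|$. To see this, note that $r$ is bi-Lipschitz on the inner half of the annulus. On the outer half it is Lipschitz with values in $|z|\le\frac12$, where $h^*a_{\Cc,\pm}$ is pointwise bounded by $C\|a_{\Cc,\pm}\|$. Finally, $h^{-1}$ changes $L^2$ norms of 1-forms by a bounded factor.

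For $a\in\mathcal B_0$, define $G_f=\Psi_{\Cc,\pm}\circ\rho$ on each side hidden from $f$ and on its collar, and $G_f=1$ elsewhere. This is a presentation, and $dG_f\,G_f^{-1}$ is a bounded \emph{linear} function of $a$. Outside $f$, the map $G_f$ agrees with the smooth presentation used for Theorem~\ref{main}(iv). The two presentations thus have the same jumps, and $\tau=\tcl$ on $\mathcal B_0$.

By Lemma~\ref{compact}, the construction extends to every $a\in\mathcal B$. The limit $G_f$ can be normalized to equal the factors on all hidden sides, because the factors converge locally uniformly there. In particular, $\Dc(A_f)$ never vanishes on $\mathcal B$. Hence \eqref{deftau} is entire in $a$.

The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Fix a curve $\Cc$ with interior $\Omega$ and exterior $\Omega^*$. Take scalar factors $e^u$ in $\Omega$ and $e^v$ in $\Omega^*$, and trivial factors on the other curves. Integrating \eqref{CGLf} along $(tu,tv)$ gives $\ln\tcl=\pm\frac N{2\pi i}\oint v\,du$. By scaling, (c) implies
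\begin{equation}\label{pair}
\Bigl|\oint v\,du\Bigr|\le C\|u'\|_{L^2(\Omega)}\|v'\|_{L^2(\Omega^*)}.
\end{equation}
For a polynomial $u$, the integral can be taken over a large circle. So \eqref{pair} extends by density to every $v$ that is holomorphic in $\Omega^*$ with finite Dirichlet integral.

Let $g$ map $|\zeta|>1$ conformally onto $\Omega^*$, with $g(\infty)=\infty$, and let $\mathsf G$ be its Grunsky matrix. For a finite sequence $x$, a combination of Faber polynomials gives a polynomial $u$ with
\[
u(g(\zeta))=\sum\nolimits_{n\ge1}n^{-1/2}\bigl(x_n\zeta^n+(\mathsf Gx)_n\zeta^{-n}\bigr).
\]
Green's formula yields $\|u'\|^2_{L^2(\Omega)}\le\pi(\|x\|_{\ell^2}^2-\|\mathsf Gx\|_{\ell^2}^2)$. Define $v$ by $v(g(\zeta))=\sum n^{-1/2}\bar x_n\zeta^{-n}$. Then $\|v'\|_{L^2(\Omega^*)}^2=\pi\|x\|_{\ell^2}^2$ and $\oint v\,du=2\pi i\|x\|_{\ell^2}^2$.

Now \eqref{pair} gives $\|x\|_{\ell^2}^2\le C'(\|x\|_{\ell^2}^2-\|\mathsf Gx\|_{\ell^2}^2)$. So $\mathsf G$ has operator norm less than $1$. By Pommerenke's criterion \cite[\S9.4]{Po}, this holds exactly when $\Cc$ is a quasicircle.
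\end{proof}

\begin{rmk}
The last step is a form of the known linear characterization of quasicircles \cite{NY,SS}. The new content is (a)$\Rightarrow$(b), which holds in every rank and for factors that may be unbounded.
\end{rmk}

\end{document}
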